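\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}
\begin{document}

\centerline{\Large\bf Threshold, Saturation and Breakdown}
\vskip 0.2 true cm
\centerline{\Large\bf of Road Corrugations}
\vskip 0.8 true cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a nonlinear analysis of the Both--Hong--Kurtze model of road
corrugation, with constant softness $\alpha$ and diffusivity $\Delta$ and
with the contact force cut off at zero. We find the linear threshold
$\alpha_c$ exactly and prove that, for $\Delta\le1/20$ and any damping of the
cars, it is also the threshold for disturbances of arbitrary size. For all
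parameter values, traveling corrugations with loss of contact exist if and
only if $\alpha>\alpha_c$, and their speed obeys an exact law in which
$\alpha$ does not appear. For weakly damped cars and small $\Delta$ we show
that restabilization fails in two ways. Loss of contact contains a mode only
up to twice its threshold. Moreover, for bounded $\alpha/\alpha_c$ outside
a small neighborhood of 2, every periodic traveling corrugation is linearly
unstable on a long road, although the saturated ones have no growing mode
on a road one wavelength long.
\end{abstract}

\section{Introduction}

An unpaved road that carries steady traffic seldom stays flat. It acquires
a train of transverse ridges, typically somewhat less than a meter apart
\cite{SSC}. One would like to know below what speed a damaged road heals,
what stops the ridges from growing above that speed, and whether the
resulting pattern survives a disturbance. None of these questions can be
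settled by linearizing about the flat road. Here we study all three in a
simple continuum model.

Mather \cite{Mather} traced corrugation to the bouncing of wheels. Both,
Hong and Kurtze \cite{BHK}, hereafter BHK, turned this picture into a pair of
differential equations, in which damped oscillators travel over a surface
that yields under load and relaxes by diffusion. An approximate linear
analysis gave them a critical speed. They then cut off the contact force at
zero and integrated the equations, with constant coefficients, on a periodic
road one wavelength long. Unstable modes settled into traveling waves, and
the wave speeds for different softnesses fell almost on one curve. They
offered no theory of these states, and left open how they are selected and
how they respond to perturbations.

Later work has clarified the onset. Taberlet, Morris and McElwaine
\cite{TMM} observed a critical speed in the laboratory, found it difficult
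to decide whether there is hysteresis, and pointed to the piecewise nature
of the contact force as an obstacle to the usual weakly nonlinear methods.
Scaling laws and models for plows and plates followed \cite{Bitbol,HBM,PMT}.
The model of Percier, Manneville and Taberlet \cite{PMT} reproduces the
measured threshold, but it is linear and does not describe saturation.
Matsuyama et al.\ \cite{MTSS} simulated a version of the BHK equations with
a measured hardening law, again on one wavelength. We know of no earlier
analytic result on the nonlinear model.

We treat exactly the nonlinear equations that BHK integrated. We first show
that there is no hysteresis: for small diffusivity, every disturbance decays
below the linear threshold, however large it is. We then construct the
traveling waves and explain the collapse of their speeds by an exact
identity. Finally we turn to weakly damped cars, where the picture suggested
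by the single wavelength calculations has to be revised. Saturation ends at
twice the threshold, and below that value all the periodic waves are
unstable to long modulations, so that no wavelength is selected.

The general methods are borrowed. The global argument uses Popov's
multiplier \cite{Popov}, which Guidotti and Merino \cite{GM} have used to
study the full stability range of a thermostat model. The speed law is of
the type found by Groszkowski \cite{Gros} for electronic oscillators. The
existence proofs follow the rigorous form of harmonic balance \cite{BF}, and
the birth of a cycle at finite amplitude is familiar in piecewise linear
systems \cite{CFPRT}. The projection of periodic orbits onto a plane is in
the spirit of Smith \cite{Smith}, and the secondary instability is of the
sideband type of Eckhaus \cite{Eck} and of Benjamin and Feir \cite{BeF}.

\section{Model}

Let $H(x,t)$ be the height of the road and $Z(x,t)$ that of the cars, so
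that $u=H-Z$ is the excess compression of the springs. Write
$\D=\partial_t+\partial_x$ for the derivative following a car. In
dimensionless form the BHK equations are
\begin{equation}
 \D^2Z=2\Gamma\D u+u,\qquad H_t=\Delta H_{xx}-\alpha\max(1+u,0),
 \label{model}
\end{equation}
where $\Gamma$, $\Delta$ and $\alpha$ are positive constants. Here $\Gamma$
is the damping ratio, $\alpha$ is proportional to the flux of cars, and
$\Delta$ is inversely proportional to the square of their speed. Where
$u<-1$ we say that the cars are in \emph{flight}.

We remove the uniform sinking of the flat road by setting $H=-\alpha t+h$
and $Z=-\alpha t+z$. With $f(u)=\max(u,-1)$ and $V=\D z-2\Gamma u$, we get
\begin{equation}
 h_t=\Delta h_{xx}-\alpha f(u),\qquad \D z=V+2\Gamma u,\qquad \D V=u .
 \label{system}
\end{equation}
On a periodic road, or \emph{ring}, $\langle\cdot\rangle$ denotes the spatial
mean, $\|\cdot\|$ the root mean square, and a subscript $n$ a Fourier
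coefficient. We measure the distance from the flat state by
\[
 N=\|h_x\|^2+\|u\|^2+\|V\|^2 .
\]
Since $f$ is globally Lipschitz, data with finite $N$ give a unique solution
for all $t\ge0$.

For components proportional to $e^{\sigma t+ikx}$, put $p=\sigma+ik$ and
$P(p)=p^2+2\Gamma p+1$. The cars respond to the road according to $Pu=p^2h$,
and the road responds to the force according to
$(\sigma+\Delta k^2)h=-\alpha f$. Hence
\begin{equation}
 Qu=\alpha f,\qquad Q(\sigma,k)=-(\sigma+\Delta k^2)\,\frac{P(p)}{p^2}.
 \label{Q}
\end{equation}
We also write $T=\alpha/Q$. When $p=iw$ is imaginary, we use the variables
\[
 \rho=k/w,\qquad m=\rho-1,\qquad b=\Delta\rho^2,\qquad y=w^2 .
\]
The phase velocity is then $c=1-1/\rho$, and
\begin{equation}
 \begin{gathered}
 Q=(b-im/w)\,P(iw)=X+iJ/w,\\
 X=b(1-y)+2\Gamma m,\qquad J=2\Gamma by-m(1-y).
 \end{gathered}
 \label{XJ}
\end{equation}
Much of what follows rests on the fact that $X$ and $J$ are affine in $y$ at
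fixed $\rho$.

\section{Linear Stability Analysis}

Near the flat road $f=u$, and the growth rates are the roots of the cubic
$(\sigma+\Delta k^2)P+\alpha p^2=0$ obtained by BHK. We need its stability
boundary without any expansion in $\alpha$ or $\Delta$.

For $k>0$ an imaginary root has $w\ne0$, $J=0$ and $X=\alpha$. The imaginary
part of $b-im/w=\alpha/P$ gives $m=2\Gamma\alpha y/|P|^2$, so $\rho>1$.
Eliminating $y$, we find
\begin{equation}
 \frac1{k^2}=\frac1{\rho^2}+\frac{2\Gamma\Delta}{\rho-1},\qquad
 \alpha=\Lambda(\rho)\equiv
 2\Gamma\left[\rho-1+\frac{\Delta^2\rho^4}{2\Gamma\Delta\rho^2+\rho-1}\right].
 \label{neutral}
\end{equation}
The first equation has a unique solution $\rho(k)$, which increases from 1
to $\infty$ with $k$. Each mode therefore has exactly one neutral softness
and one neutral phase velocity,
\[
 \alpha_N(k)=\Lambda(\rho(k)),\qquad c_N(k)=1-1/\rho(k).
\]
At $\alpha=0$ all three roots are stable. As $\alpha\to\infty$, two of them
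satisfy $p^2\sim-(\Delta k^2-ik)/\alpha$, and one of these is unstable. Thus
the mode decays for $\alpha<\alpha_N(k)$ and grows for $\alpha>\alpha_N(k)$.
The threshold is
\begin{equation}
 \alpha_c(\Gamma,\Delta)=\min_{\rho\ge1}\Lambda(\rho)=\Lambda(\rho_c).
 \label{ac}
\end{equation}

The last term in the bracket in (\ref{neutral}) is
$\Delta^2\rho\,\Phi(1/\rho)$, where $\Phi(x)=1/[x(2\Gamma\Delta+x-x^2)]$.
Since $\log\Phi$ is strictly convex on $(0,1]$, so is $\Phi$, and hence so is
$\Lambda$. Also $\Lambda(1)=\Delta$ and
$\Lambda'(1)=2\Delta+2\Gamma-1/(2\Gamma)$. Therefore $\rho_c>1$ if
$4\Gamma(\Gamma+\Delta)<1$, and otherwise $\rho_c=1$ and $\alpha_c=\Delta$.
As $\Delta\to0$ we recover the values of BHK for a road that does not harden.
Since $\alpha_c$ increases strictly from 0 to $\infty$ with $\Delta$, the
condition $\alpha<\alpha_c$ says that the cars travel below a unique
critical speed.

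We will also need an estimate that is uniform in the modes. Let
$0\le\alpha<\alpha_c$, and add a source $S$ to the linearized equation for
$h$. On a given ring,
\begin{equation}
 \sup_tN+\int_0^\infty\!\big(N+\|\D u\|^2\big)\,dt\le
 C\Big[N(0)+\int_0^\infty\!\|S\|^2dt\Big].
 \label{linest}
\end{equation}
For any finite set of modes this follows from their stability; the mean of
$(u,V)$ has characteristic polynomial $\sigma^2+(2\Gamma+\alpha)\sigma+1$.
For the others, note that the amplitudes of mode $k$ obey
\[
 \frac{d}{dt}\,k^2|h|^2\le-\Delta k^4|h|^2+C(|h|^2+|z|^2+|S|^2).
\]
The damped oscillator has a positive quadratic form $L(z,V)$, independent of
$k$, with $\dot L\le-|z|^2-|V|^2+C|h|^2$. Adding a large multiple of $L$ to
$k^2|h|^2$ gives a Lyapunov function for all large $k$. It also controls
$\int\|h_{xx}\|^2dt$, and with it $\int\|\D u\|^2dt$.

\section{Nonlinear Stability of the Flat Road}

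We now show that a large disturbance cannot sustain itself below
$\alpha_c$. Let $y_c\in[0,1)$ be the value of $y$ at which $J=0$ for
$\rho=\rho_c$, and set $\lambda=(1-y_c)/(2\Gamma)$. The main step is the
inequality
\begin{equation}
 E\equiv|Q|^2-\alpha_c(X-\lambda J)\ge0
 \qquad\hbox{for all real $\rho$ and $w\ne0$},
 \label{popov}
\end{equation}
which we prove for $\Delta\le1/20$. It is convenient to write
\begin{equation}
 E=(X-\alpha_c)^2+J^2/y+\alpha_c\Theta,
 \label{Esplit}
\end{equation}
where
\[
 \Theta=X-\alpha_c+\lambda J=b(1-yy_c)+m(2\Gamma-\lambda+\lambda y)-\alpha_c .
\]

Suppose that $E<0$ at some point. Since $X-\lambda J=\re[(1+i\lambda w)Q]$,
we have $|Q|<\alpha_c(1+\lambda^2y)^{1/2}$ there. We combine this with
$|Q|\ge|mP/w|$ and the elementary bounds
\[
 |P|^2\ge\min(1,4\Gamma^2)(1-y+y^2),\qquad y(1+y)\le\tfrac94(1-y+y^2),
\]
to obtain
\begin{equation}
 |m|<\frac32\,\alpha_c\,\frac{\max(1,\lambda)}{\min(1,2\Gamma)} .
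 \label{mbound}
\end{equation}

Consider first the case $\rho_c>1$, in which $\Gamma<1/2$. At the critical
point, $J=0$ and $X=\alpha_c$ read
\begin{equation}
 \lambda m_c=b_cy_c,\qquad \alpha_c=2\Gamma b_c(\lambda+y_c/\lambda).
 \label{crit}
\end{equation}
The first of these says that $\partial_y\Theta=0$. Along the curve $J=0$ we
have $\Theta=\Lambda-\alpha_c$, which is stationary at $\rho_c$, so
$\partial_\rho\Theta=0$ as well. With $\gamma=2\Delta\rho_c$, this reads
\begin{equation}
 \lambda^2=1+\gamma\lambda(1+y_c).
 \label{lam}
\end{equation}
Thus $\lambda>1$ and $\lambda>2\gamma y_c$. By (\ref{crit}), the second
inequality gives $\rho_c<4/3$ and the first gives $m_c<\rho_c^2/20$. Together
these force $m_c<9-\sqrt{80}$. It follows that
\[
 m_c<0.056,\quad b_c<0.056,\quad \gamma<0.106,\quad
 \lambda\le\gamma+\sqrt{1+\gamma^2}<1.12,
\]
and that $a\equiv\gamma+1/\lambda\ge1$. Now (\ref{mbound}) gives
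$|m|<\frac32b_c(\lambda^2+1)<0.19$. With $r=\rho-\rho_c$ and $\epsilon=y-y_c$,
we therefore have $\Delta|r|<1/80$ and $b>0.58\,b_c$. Using (\ref{crit}) and
(\ref{lam}), we find the exact expansions
\[
 X-\alpha_c=-\epsilon b+2\Gamma\lambda r(a+\Delta r),\qquad
 \Theta=\Delta(1-y_c^2)r^2+\epsilon r(a-\Delta y_cr).
\]
If $\epsilon r\ge0$, then $\Theta\ge0$. If $\epsilon r<0$, the two terms of
$X-\alpha_c$ have the same sign, and since $\alpha_c\le4\Gamma\lambda b_c$,
\[
 (X-\alpha_c)^2\ge8\Gamma\lambda b\,|\epsilon r|\,(a-\tfrac1{80})
 \ge4\Gamma\lambda b_c|\epsilon r|\,(a+\tfrac1{80})\ge-\alpha_c\Theta .
\]
Either way (\ref{Esplit}) is nonnegative, which is a contradiction.

In the case $\rho_c=1$ we have $y_c=0$, $\alpha_c=\Delta$,
$\lambda=1/(2\Gamma)$ and $2\Gamma>0.95$, so (\ref{mbound}) gives $|m|<0.1$.
Here $\Theta=\Delta m^2+m[\Lambda'(1)+\lambda y]$ with $\Lambda'(1)\ge0$, so
we need only consider $m<0$. Then
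\[
 X-\Delta=-by-|m|(2\Gamma+2\Delta+\Delta m),\qquad J=2\Gamma by+|m|(1-y).
\]
Hence $(X-\Delta)^2\ge8\Gamma b|m|y$ and $J^2/y\ge8\Gamma b|m|\max(1-y,0)$.
The sum of these bounds is $8\Gamma b|m|\max(1,y)$, whereas
$-\Delta\Theta\le\Delta(2\Gamma+2\Delta)|m|\max(1,y)$. Since $b>0.8\Delta$ and
$\Delta<\Gamma$, we again get $E\ge0$. This proves (\ref{popov}).

The inequality extends to larger $\Delta$ if we keep $\alpha_c$ and $\lambda$
at their values for $\Delta=1/20$. Indeed, at fixed $w$ the set $E<0$ is an
open ellipse in the $(b,m)$ plane with the origin on its boundary. It does
not meet the parabola $b=(1+m)^2/20$, so it lies on the side
$b<(1+m)^2/20$.

Now let $\alpha$ be smaller than the $\alpha_c$ in (\ref{popov}), and fix a
ring. On its modes $|Q|$ is bounded below, by $\Delta k^2\inf|P|/w^2$ for
$k\ne0$ and by $2\Gamma$ for $k=0$. Hence
\begin{equation}
 1+\alpha\re\frac{1+i\lambda w}{Q-\alpha}
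 =\frac{|Q|^2-\alpha(X-\lambda J)}{|Q-\alpha|^2}
 \ge\Big(1-\frac{\alpha}{\alpha_c}\Big)\frac{|Q|^2}{|Q-\alpha|^2}\ge\frac1C .
 \label{strict}
\end{equation}
Let $\phi=u-f=\min(1+u,0)$. The nonlinear system is the linearized one with
source $S=\alpha\phi$. Because $\phi(u-\phi)\ge0$ and $\phi\,\D u=\D\phi^2/2$,
\begin{equation}
 \int_0^{t_1}\langle\phi\,(u-\phi+\lambda\D u)\rangle\,dt
 \ge-\frac\lambda2\|\phi(0)\|^2\ge-\frac\lambda2N(0).
 \label{passive}
\end{equation}
Set the source to zero after $t_1$, and split $u$ into the free linear
solution and the response to the source. The response has Fourier transform
$-\alpha\hat\phi/(Q-\alpha)$. By Plancherel's theorem, (\ref{strict}) and
(\ref{linest}), the left side of (\ref{passive}) is at most
$-Y^2/C+CYN(0)^{1/2}$, where $Y^2=\int_0^{t_1}\|\phi\|^2dt$. Thus
$Y^2\le CN(0)$ for every $t_1$, and (\ref{linest}) gives
$\sup N+\int_0^\infty N\,dt\le CN(0)$. This holds from any starting time, so
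$tN(t)\le C\int_0^tN\,dt'\le C'N(0)$. Consequently $N$ is halved in a fixed
time, and we have proved the following.

\result{1}{Let $\Gamma>0$ and $\alpha<\alpha_c(\Gamma,\min(\Delta,1/20))$.
On any ring there are constants $C,\mu>0$ such that every solution of
(\ref{model}) obeys $N(t)\le Ce^{-\mu t}N(0)$. For $\Delta\le1/20$ the bound
on $\alpha$ is sharp, since the flat state of a long ring is linearly
unstable for $\alpha>\alpha_c$.}

Thus if $\Delta\le1/20$ at the critical speed, the road heals from any
condition at every lower speed. For comparison, BHK used $\Delta=0.01$.

\section{Traveling Corrugations}

In this section the parameters are arbitrary. By a \emph{corrugation} we
mean a nonflat solution which, apart from a uniform sinking, depends only on
$\theta=k(x-ct)$ and has least period $2\pi$ in $\theta$. The car equation
forces $c\ne1$ and $\langle u\rangle=0$. With $\rho=1/(1-c)$ and $w=k/\rho$,
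the remaining equations are
\begin{equation}
 Q_nu_n=\alpha f_n\quad(n\ne0),\qquad
 Q_n=X(\rho,n^2w^2)+\frac{iJ(\rho,n^2w^2)}{nw}.
 \label{wave}
\end{equation}
Conversely, a solution of (\ref{wave}) with zero mean determines $h$ and the
sinking rate through the road equation.

Multiply (\ref{wave}) by $\bar u_n$, and also by $n\bar u_n$, and sum over
$n$. The second sum vanishes on the right, because
$\langle f(u)u_\theta\rangle=0$. Since $X$ and $J$ are affine in $y$, we get
\begin{equation}
 X(\rho,\bar y)=\alpha g,\quad J(\rho,\bar y)=0,\qquad
 \bar y=w^2\frac{\|u_\theta\|^2}{\|u\|^2},\quad
 g=\frac{\langle uf(u)\rangle}{\|u\|^2}.
 \label{ident}
\end{equation}
These are the conditions for a neutral mode of softness $\alpha g$. In terms
of the root mean square wave number $\kappa=\|u_x\|/\|u\|$, they read
\begin{equation}
 c=c_N(\kappa),\qquad \alpha g=\alpha_N(\kappa).
 \label{speed}
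\end{equation}
Here $0<g\le1$, and $g<1$ exactly when there is flight. A corrugation with
flight therefore requires $\alpha>\alpha_c$.

The identities also give a method of construction. Let $u=A\cos\theta+v$,
where $A>0$ and $v$ contains only harmonics $|n|\ge2$. If (\ref{ident})
holds, and (\ref{wave}) holds for $|n|\ge2$, then the same two sums show that
the real and imaginary parts of (\ref{wave}) hold for $n=1$.

Given $\alpha>\alpha_c$, let $\rho_*>\rho_c$ solve $\Lambda(\rho_*)=\alpha$.
Take $A=1+\delta$ with $\delta>0$ small, and let $v$ range over the ball
$\|v\|_{H^1}\le\delta$. Then $g$ is near 1, and since $\Lambda'(\rho_*)>0$,
equations (\ref{ident}) determine $\rho$ near $\rho_*$ and $w$ as continuous
functions of $v$. It remains to solve
\[
 v_n=-\alpha\phi_n/(Q_n-\alpha),\qquad |n|\ge2 .
\]
Now $J$ increases strictly with $y$ and nearly vanishes at $y=w^2$, while $X$
grows linearly in magnitude. Hence $|Q_n-\alpha|\ge n^2/C$. Also $\phi$ is
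$O(\delta)$ and is supported on a set of length $O(\delta^{1/2})$. The right
side is therefore $O(\delta^{5/4})$ in $H^2$, and defines a compact
continuous map of the ball into itself. Schauder's theorem gives a fixed
point, and it has $\min u\le-1-\delta+O(\delta^{5/4})<-1$.

\result{2}{For all $\Gamma,\Delta>0$, a corrugation with flight exists if
and only if $\alpha>\alpha_c$. Every corrugation obeys the exact laws
(\ref{speed}).}

This explains the collapse observed by BHK. The function $c_N$ does not
contain $\alpha$, so the softness can affect the speed only through the
harmonics that make $\kappa$ exceed $k$. The effect is quadratic in their
relative amplitude, and it always raises $c$ above $c_N(k)$.

\section{Saturation and Its Limit}

From now on the cars are weakly damped. We fix any $R>1$ and any small
$\eta>0$, and assume
\begin{equation}
 \Delta\le\Gamma^2,\qquad \alpha_c<\alpha\le R\alpha_c,\qquad
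 \Gamma<\Gamma_0(R,\eta),
 \label{regime}
\end{equation}
with $\Gamma_0$ sufficiently small. Unless stated otherwise, constants now
depend only on $R$ and $\eta$. We put $\ell=\alpha/(2\Gamma\Delta)$. It is
bounded, because $\alpha_c\le\Lambda(1+\Delta)=4\Gamma\Delta[1+O(\Gamma)]$.

Label the neutral modes by their detuning $s$, defined by $1-y=2\Gamma s$.
Then (\ref{XJ}) gives $m=by/s$ and $\alpha_N=2\Gamma(bs+m)$. Thus
$\alpha_N=O(\Gamma\Delta)$ confines $s$ to a compact subset of $(0,\infty)$,
and on any such range
\begin{equation}
 k=1-\Gamma s+O(\Gamma^2),\quad
 \frac m\Delta=\frac1s+O(\Gamma),\quad
 \frac{\alpha_N}{2\Gamma\Delta}=s+\frac1s+O(\Gamma).
 \label{weak}
\end{equation}
In particular $\alpha_c=4\Gamma\Delta[1+O(\Gamma)]$. We assign to each
corrugation the detuning of the neutral mode $\kappa$, so that
$\ell g=s+1/s+O(\Gamma)$.

We first show that every corrugation is nearly sinusoidal, which in
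particular excludes modulated waves of long period. In the variable
$\xi=\theta/w$, and with $\varpi=m/b=1/s+O(\Gamma)$, equation (\ref{wave})
becomes
\[
 u''+2\Gamma u'+u=\frac\alpha b\Big[f(u(\xi))
 -\varpi\int_0^\infty e^{-\varpi\xi'}f(u(\xi-\xi'))\,d\xi'\Big].
\]
Let $Y$ be either $u$ or the difference between $u$ and one of its
translates, and let
$M=\sup_{\xi\le\xi_0}e^{-\varpi(\xi_0-\xi)/2}|Y(\xi)|$. For $\xi\le\xi_0$ the
right side of the equation for $Y$ is at most
$3(\alpha/b)Me^{\varpi(\xi_0-\xi)/2}$ in magnitude, and $\alpha/b=O(\Gamma)$.
Free oscillations grow backward only at the rate $\Gamma<\varpi/4$.
Integrating backward from $\xi_0$ therefore gives
$M\le C|(Y,Y')(\xi_0)|+C\Gamma M$, and so
\[
 M\le C\,|(Y,Y')(\xi_0)| .
\]
Applied to differences, this shows that $(u,u')$ traces a simple closed
curve. Applied to $u$, it shows that the curve avoids the origin and that
its polar angle turns at the rate $1+O(\Gamma)$. A simple curve winds only
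once, so $w=1+O(\Gamma)$.

It follows that $|\alpha/Q_n|\le C\Gamma/n^2$ for $|n|\ge2$. Since
$\sum_{n\ne0}|f_n|\le C\|u_\theta\|$, a shift of $\theta$ brings $u$ to the
form
\begin{equation}
 u=A\cos\theta+v,\qquad \|v\|_{C^2}\le C\Gamma A .
 \label{shape}
\end{equation}
Hence $\kappa=k[1+O(\Gamma^2)]$ and $w=1-\Gamma s+O(\Gamma^2)$. Also
$g=g_0(A)+O(\Gamma)$, where $g_0$ is the value for a pure cosine. We have
$g_0=1$ for $A\le1$, and
\[
 g_0(A)=1-\frac1\pi\Big[\arccos\frac1A-\frac{\sqrt{A^2-1}}{A^2}\Big]
 \qquad(A\ge1).
\]
By (\ref{speed}) the amplitude obeys
\begin{equation}
 g_0(A)=\alpha_N(k)/\alpha+O(\Gamma).
 \label{amp}
\end{equation}
The function $g_0$ decreases only to $1/2$, since even at very large
amplitude the cars press on the road for half of each cycle. Thus there is
no corrugation of wave number $k$ if $\alpha\ge(2+\eta)\alpha_N(k)$.

If $1+\eta\le\alpha/\alpha_N(k)\le2-\eta$, there is one. Take
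$u=A(\cos\theta+\tilde v)$, where $\tilde v$ has harmonics $|n|\ge2$ and
$\|\tilde v\|_{H^1}\le\Gamma^{2/3}$. Then $\kappa=k[1+O(\Gamma^{4/3})]$
depends only on $\tilde v$, and $\alpha_N(\kappa)=\alpha_N(k)[1+o(1)]$. Once
flight begins, $g$ decreases strictly with $A$, from 1 to $\frac12+o(1)$. So
(\ref{speed}) determines $A$ and $c$ continuously from $\tilde v$. The map
$\tilde v_n\mapsto\alpha f_n/(AQ_n)$ has values $O(\Gamma)$ in $H^2$, and
Schauder's theorem applies as before.

The factor of two also governs time dependent solutions. Consider the ring
of length $2\pi/k$, with $\alpha>\alpha_N(k)$. Uniformly for $\re\sigma\ge0$,
\begin{equation}
 |T(\sigma,nk)|\le C\Gamma\quad(n\ne\pm1),\qquad
 T(\sigma,k)=\frac{\ell}{(1+\sigma/\Delta)(s+i)}+o(1).
 \label{gains}
\end{equation}
To see this, note that $|p^2/P|\le C/\Gamma$ always, and that $|p^2/P|\le C$
unless $p$ is within $1/2$ of $\pm i$. For $|n|\ge2$ the exceptional case has
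$|\sigma|\ge1/4$, so $|T|\le C(\alpha/\Delta+\alpha/\Gamma)$. For $n=0$,
$|T|=\alpha|p/P|\le\alpha/(2\Gamma)$. For $n=1$ we expand (\ref{Q}) when
$\sigma/\Delta$ is bounded, and use $|T|\le C\Delta/|\sigma|$ when it is
large.

Split $u$ into its first harmonic $u^{(1)}$ and the rest, $v$. The function
$f$ differs from $(u+|u|)/2$ by at most 1, and $|u^{(1)}|$ has no first
harmonic. Therefore
\[
 f^{(1)}=\tfrac12u^{(1)}+\varrho,\qquad \|\varrho\|\le1+\tfrac12\|v\| .
\]
Thus the first harmonic obeys the linear equations with softness $\alpha/2$,
driven by $\varrho$ through the transfer function $K=T/(1-T/2)$. By
(\ref{gains}) and Rouch\'e's theorem, $K$ can have at most one pole in
$\re\sigma\ge0$. It lies at $\sigma_*/\Delta=-1+\ell/(2s+2i)+o(1)$, and the
real part of this expression is $\alpha/(2\alpha_N)-1+o(1)$. We use the norms
$\|u\|_\mu^2=\int_0^{t_1}e^{-2\mu t}\|u\|^2dt$.

If $\alpha\le(2-\eta)\alpha_N(k)$, then $|K|\le C$ for $\re\sigma\ge0$. This
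bound and the first bound in (\ref{gains}) persist on $\re\sigma\ge\mu$ for
some small $\mu<0$ that depends on the parameters. Plancherel's theorem gives
\[
 \|u^{(1)}\|_\mu\le C(\|1\|_\mu+\|v\|_\mu)+C_0,\qquad
 \|v\|_\mu\le C\Gamma\|u\|_\mu+C_0,
\]
where $C_0$ depends on the solution but not on $t_1$. For small $\Gamma$ these
inequalities bound $\int_0^{t_1}e^{-2|\mu|(t_1-t)}\|u\|^2dt$ uniformly in
$t_1$. Then $N$ is bounded too, because (\ref{system}) is the exponentially
stable system with $\alpha=0$, driven by the source $-\alpha f$.

If $\alpha\ge(2+\eta)\alpha_N(k)$, the pole is present. It has
$\re\sigma_*\ge\Delta/C$ and residue $O(\Delta)$, and $|K|\le C$ on the line
$\re\sigma=\mu\equiv\frac12\re\sigma_*$. Start from the corresponding
eigenmode with $u_1(0)=A_0$, and suppose that $\|u\|_\mu$ is finite for
$t_1=\infty$. The Laplace transform
\[
 \hat u_1=\frac{A_0}{\sigma-\sigma_*}+K\hat\varrho_1
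\]
must then be regular at $\sigma_*$. By the Cauchy--Schwarz inequality this
requires $|A_0|\le C\Delta^{1/2}\|\varrho\|_\mu$, and Plancherel's theorem on
$\re\sigma=\mu$ then gives $\|u^{(1)}\|_\mu\le C\|\varrho\|_\mu$. Since
$\|v\|_\mu\le C\Gamma\|u\|_\mu$, we get
$\|\varrho\|_\mu\le(2\mu)^{-1/2}+C\Gamma\|\varrho\|_\mu$, and hence
$|A_0|\le C$. For larger $|A_0|$, then, $\|u\|_\mu$ diverges as
$t_1\to\infty$. So does the norm of $u^{(1)}$, and so does that of the first
harmonic of the road, to which $u^{(1)}$ is a damped response.

\result{3}{Assume (\ref{regime}), and consider the ring of length $2\pi/k$
with $\alpha>\alpha_N(k)$. If $\alpha\le(2-\eta)\alpha_N(k)$, then $N$ is
bounded along every solution; if also $\alpha\ge(1+\eta)\alpha_N(k)$, the
ring carries a corrugation, with amplitude given by (\ref{amp}). If
$\alpha\ge(2+\eta)\alpha_N(k)$, it carries no corrugation, and there are
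solutions in which the amplitude of the road is unbounded.}

This corrects the suggestion of BHK that every linearly unstable mode
saturates. It does not conflict with their data. They used $\Gamma=0.1$,
$\Delta=0.01$ and $\alpha\le0.006$, while (\ref{neutral}) gives
$\alpha_c\ge4\Gamma(1-\Gamma)\Delta=0.0036$, so all of those runs had
$\alpha<2\alpha_c$.

\section{Stability of the Corrugations}

We continue to assume (\ref{regime}). A corrugation without flight has the
same linearization as the flat road, and so is unstable. If there is flight,
then by (\ref{shape}) it occupies a single interval in each period,
\[
 |\vartheta|<\theta_0,\qquad \vartheta=\theta-\pi-\theta_1,\qquad
 \cos\theta_0=1/A+O(\Gamma),\quad \theta_1=O(\Gamma).
\]
Let $I$ be the indicator function of this interval, and let $\chi=1-I$.
Linearization replaces $f$ by $\chi$ times the perturbation of $u$. We seek
this perturbation in the form
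\begin{equation}
 \exp[\Delta\tau t+(\Gamma\nu-\Delta\tau)x]\,U(\theta),
 \label{bloch}
\end{equation}
with $U$ of period $2\pi$. Its $n$th harmonic has
$\sigma_n=\Delta(\tau-in\Omega)$ and $p_n=inw+\Gamma\nu$, where
$\Omega=mw/\Delta=1/s+O(\Gamma)$. With $\tilde P=-P/p^2$, the problem is
\begin{equation}
 U_n=T_n(\chi U)_n,\qquad \frac{\alpha}{T_n}=Q_n
 =\Delta\big[\tau-in\Omega-(p_n-\sigma_n)^2\big]\tilde P(p_n).
 \label{evp}
\end{equation}
For bounded $\tau$ and $\nu$ with $\re\tau\ge-1$, and for $|n|\ge2$,
\begin{equation}
 T_n=-\frac{2\Gamma\ell\,n^2}{(n^2-1)(n^2-in\Omega+\tau)}\,[1+O(\Gamma)].
 \label{Tn}
\end{equation}

We need two families of perturbations. Those with the period of the wave
have $\Gamma\nu=\Delta\tau$, and then $T_0=-\alpha p_0/P(p_0)$. For long
modulations we take $\tau=\zeta\nu$, with $\zeta$ near $-1/s^2$ and $\nu$ in
a small disk, and then
\[
 T_0=-\frac{2\ell\Gamma^3\nu}{[\zeta-\nu(\Gamma-\Delta\zeta)^2]P(\Gamma\nu)} .
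\]
In both families $T_0$ is analytic, is $O(\Gamma^3)$, and vanishes at
$\nu=0$. Hence $\sum_{n\ne\pm1}|T_n|=O(\Gamma)$, and the equations with
$n\ne\pm1$ can be solved for the rest of $U$ in terms of $U_{\pm1}$, by a
uniformly convergent iteration.

What remains is a $2\times2$ matrix $\M$, analytic in the parameters and
real when they are real. For real parameters and real $U$ we regard it as a
real-linear map of the complex plane,
\begin{equation}
 \M U_1\equiv\frac{Q_1U_1-\alpha(\chi U)_1}{2\Gamma\Delta}
 =\M_0U_1+FU_1+\R U_1 .
 \label{M}
\end{equation}
Here $\M_0$ is the value at $\tau=\nu=0$, $F$ is the change in
$Q_1/(2\Gamma\Delta)$, and $\R$ is the change in the contribution of the
eliminated harmonics. Different harmonics are coupled only through $I$,
whose mean is $\theta_0/\pi$, and $\R$ involves this coupling twice. Thus
$\R=O(\Gamma\theta_0^2)$, and by Cauchy's estimate so are its derivatives.

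Since $\Delta\le\Gamma^2$, we have
$Q_1/\Delta=P(p_1)+(\tau-i\Omega)\tilde P(p_1)+O(\Gamma^3)$. At $p=iw$,
\[
 \tilde P=2\Gamma(s+i)+O(\Gamma^2),\quad
 \tilde P'=-\frac{2\Gamma}{w^2}+\frac{2i}{w^3},\quad
 \tilde P''=-6+O(\Gamma).
\]
Taylor expansion therefore gives
\begin{equation}
 F=(s+i)\tau+\Big(\frac1s+i\Big)\nu
 +\Big(\frac{i}{w^3}-\Gamma\Big)\tau\nu
 +\frac\Gamma2(1+3i\Omega)\nu^2+\cdots,
 \label{F}
\end{equation}
with errors $O(\Gamma)$ in the linear coefficients and $O(\Gamma^2)$ in the
quadratic ones.

Next we find $\M_0$. Translation invariance gives the solution $U=u_\theta$,
so $\M_0i=0$. Let $B=\M_01=|B|e^{i\psi}$. Because $\theta_0$ may be small and
$A$ may be large, we need $B$ with a small \emph{relative} error. For this we
use the identity $f=\chi u-I$. Let $U$ be the result of the elimination for
$U_1=u_1=A/2$. Subtracting (\ref{wave}), we find that $\tilde U=U-u$ has only
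harmonics $|n|\ge2$, that these satisfy $\tilde U_n=T_n(I+\chi\tilde U)_n$,
and that
\[
 \tfrac12AB=-\ell\,(I-I\tilde U)_1 .
\]
Denote the Fourier coefficients of $I$ with respect to $\vartheta$ by
$j_n=\sin(n\theta_0)/(n\pi)$, and put
\[
 d_n=j_{n-1}-j_{n+1}
 =\frac1\pi\int_{-\theta_0}^{\theta_0}\sin n\vartheta\,\sin\vartheta\,d\vartheta .
\]
One step of the iteration gives
\begin{equation}
 \tfrac12AB=\ell e^{-i\theta_1}
 \Big[j_1-\sum_{|n|\ge2}T_nj_nj_{n-1}+O(\Gamma^2\theta_0^2)\Big].
 \label{B}
\end{equation}

To find $\theta_1$, note that
$f_\vartheta=\chi u_\vartheta=\chi A\sin\vartheta+O(\Gamma A)$. The
coefficients of $v$ with respect to $\vartheta$ are therefore
$AT_nd_n/(2n)$, with a total error $O(\Gamma^2A)$ in $C^1$. The odd part of
$u=-A\cos(\vartheta+\theta_1)+v$ must vanish at $\vartheta=\theta_0$. Hence
\[
 \theta_1=\sum_{n\ge2}(\im T_n)\,d_nj_n/j_1+O(\Gamma^2).
\]
The imaginary part of the sum in (\ref{B}) is
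$\sum_{n\ge2}(\im T_n)d_nj_n$, so
\begin{equation}
 |B|=\frac{2\ell\sin\theta_0}{\pi A}[1+O(\Gamma)],\qquad
 \psi=-2\sum_{n\ge2}(\im T_n)\frac{d_nj_n}{j_1}+O(\Gamma^2),
 \label{psi}
\end{equation}
with $T_n$ evaluated at $\tau=\nu=0$. In particular $0<|B|\le C$ and
$\psi=O(\Gamma)$.

We can now evaluate the determinant. With $G=F-i\,\R i$ we have $\M i=iG$,
and so
\begin{equation}
 \det\M=\re\big[\,\overline{(B+F+\R1)}\;G\,\big]
 \label{det}
\end{equation}
for real parameters. The formula extends to complex ones by analyticity.

For perturbations with the period of the wave, (\ref{det}) becomes
\[
 \det\M=\tau\big\{|B|[s+O(\Gamma)]+\tau[s^2+1+O(\Gamma)]\big\}.
\]
In any fixed bounded part of $\re\tau\ge0$ its only zero is $\tau=0$. For
large $|\tau|$, (\ref{gains}) gives $\sup|T_n|<1$, so (\ref{evp}) has no
nonzero solution. Thus no such mode grows.

For long modulations, $\nu^{-1}\det\M$ is analytic in $(\zeta,\nu)$. At
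$\nu=0$ it equals $|B|[s\zeta+1/s+O(\Gamma)]$, which has a simple real zero.
The implicit function theorem then gives a real analytic branch of solutions
\[
 \tau=\tau_1\nu+\tau_2\nu^2+\cdots,\qquad \tau_1=-1/s^2+O(\Gamma).
\]
The perturbation (\ref{bloch}) is bounded in $x$ when
$\Gamma\nu-\Delta\tau=iq$ with $q$ real, and then
\begin{equation}
 \re\tau=-\frac{\Gamma\tau_2}{(\Gamma-\Delta\tau_1)^3}\,q^2+O(q^4)
 \qquad(q\to0).
 \label{growth}
\end{equation}
The wave is therefore unstable if $\tau_2<0$.

Along the branch, write $G=G_1\nu+G_2\nu^2+\cdots$ and
$\R1+i\,\R i=W\nu+\cdots$. Then $|G_1|=|1-s^{-2}|+O(\Gamma)$ and
$W=O(\Gamma\theta_0^2)$. The terms of order $\nu^2$ in (\ref{det}) give
\[
 |B|\re(e^{-i\psi}G_2)=-|G_1|^2-\re(\bar WG_1)
 \le-\tfrac12\big(|G_1|^2-|W|^2\big).
\]
Let $R_2=O(\Gamma)$ be the real part of the coefficient of $\nu^2$ in
$-i\,\R i$ at fixed $\zeta=\tau_1$. Inserting (\ref{F}), we obtain
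\begin{equation}
 [s+O(\Gamma)]\,\tau_2\le-\frac{|G_1|^2-|W|^2}{2|B|}
 -\frac\Gamma2-\frac{\Gamma-\psi}{s^2}-R_2+O(\Gamma^2).
 \label{tau2}
\end{equation}
If $s$ stays a fixed distance from 1, the first term on the right dominates,
and $\tau_2<0$ at every amplitude. This settles the case
$\alpha\ge(2+\eta)\alpha_c$, because then
$s+1/s=\ell g+O(\Gamma)\ge2+\eta-O(\Gamma)$.

There remains the case $\alpha\le(2-\eta)\alpha_c$ with $s$ near 1. This is
the center of the unstable band, where one would ordinarily expect stable
waves. Here $\ell<4$ and $g\ge1/(2-\eta)$, so $A$ is bounded and
$\theta_0<\pi/2$. By (\ref{psi}), $|W|^2/|B|=O(\Gamma^2)$, and the sign is
decided by the terms of order $\Gamma$. Their coefficients are continuous in
$s$, uniformly in $\theta_0$ and $\ell$, so it is enough to bound them at
$s=1$.

To leading order we may compute $R_2$ with $\theta_1=0$ and with first
harmonic $ie^{i\vartheta}+{\rm c.c.}$ The eliminated harmonics are then
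$-iT_nd_n$. They contribute $-\ell\sum_{|n|\ge2}T_nd_nj_{n-1}$ to
$-i\,\M i$, and the real part of this is $-\ell\sum_{n\ge2}d_n^2\re T_n$. By
(\ref{Tn}),
\[
 R_2=2\Gamma\ell^2\sum_{n\ge2}\frac{n^2d_n^2}{n^2-1}\,
 \re\frac1{(n^2-in)^3}+O(\Gamma^2).
\]
Every term is nonnegative, since $\re(n+i)^3=n^3-3n>0$.

For $\psi$, equation (\ref{Tn}) gives $\im T_n=-2\Gamma\ell n/(n^4-1)$ to
leading order. For $n=2$,
\[
 d_2j_2/j_1=\frac4{3\pi}\sin^3\theta_0\cos\theta_0\le\frac{\sqrt3}{4\pi}<0.14 .
\]
For $n\ge3$ we have $|j_n|\le j_1$, and $|d_n|\le1/2$ by the Cauchy--Schwarz
inequality. Also $\sum_{n\ge3}n/(n^4-1)<\sum_{n\ge3}1/(n^3-n)=1/12$. Hence
\[
 |\psi|\le16\Gamma\Big(\frac2{15}\times0.14+\frac1{24}\Big)+O(\Gamma^2)<\Gamma .
\]
At $s=1$ the right side of (\ref{tau2}) is thus at most
$-\frac32\Gamma+\Gamma+O(\Gamma^2)$. It is therefore negative in a fixed
neighborhood of $s=1$, and $\tau_2<0$ there as well.

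\result{4}{Assume (\ref{regime}). A corrugation with flight has no growing
mode of its own period. If $|\alpha/\alpha_c-2|\ge\eta$, however, every
corrugation, of any wavelength and amplitude, is linearly unstable on the
infinite road and on every ring that holds sufficiently many of its periods.}

Since the growing modes fill an interval of $q$, they can be superposed into
a localized perturbation whose $L^2$ norm grows exponentially under the
linearized equations. This answers the closing question of BHK in the
regime considered. The frozen states are stabilized by the periodic boundary
conditions, and on a long road they are unstable to local perturbations.

\section{Conclusions and Prospects}

We have shown that the critical speed of the BHK model is a property of the
full nonlinear equations. For $\Delta\le1/20$ the road heals from any
condition below it, while above it there are always traveling corrugations
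on which the cars lose contact. The cutoff in the force acts on such a wave
by lowering the softness to the neutral value for its root mean square wave
number. This accounts for the collapse of the phase velocities and, at weak
damping, for the amplitudes. In that regime the cutoff can at most halve the
effective softness, so saturation ends at twice the threshold, and the
saturated waves below that value are all unstable on a long road.

Several questions remain. We do not know whether Result 1 holds up to
$\alpha_c$ for all $\Delta$. Results 3 and 4 are proved for sufficiently
small $\Gamma$, and we have not computed $\Gamma_0$, so we cannot assert that
they cover the value $\Gamma=0.1$ used by BHK. They leave open a small window
around twice the threshold. The instability in Result 4 is linear, and we
have not determined the state to which it leads.

The model itself has limits. We have held $\alpha$ and $\Delta$ constant,
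and so have left out hardening. Like BHK, we have kept the car equation
unchanged during flight, and a model with true ballistic motion may behave
differently. There is also evidence that ripples in dry sand arise from
transport of grains rather than from compaction \cite{TMM}. The multiplier
argument of Section 4 uses only a linear transfer function and the
one-sidedness of the contact force, so it would be natural to try it on a
measured response such as that of Ref.~\cite{PMT}.

\end{document}
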